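\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\ur}{\underline r}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
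\newcommand{\NS}{\operatorname{NS}}
\newcommand{\pardeg}{\operatorname{par-deg}}

\title{Parabolic sheaves and ordinary sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a compact K\"ahler manifold $X$, a simple normal crossing divisor $D$ and a
sequence of flag lengths $\ur$, Mundet i Riera associated a manifold $X(D,\ur)$
with a torus action. He compared, in an adiabatic limit, the stability of
parabolic bundles on $X$ with that of equivariant bundles on $X(D,\ur)$. We
remove both the limit and the group action. For every K\"ahler class on $X$ and
every system of real weights we find a K\"ahler class on $X(D,\ur)$ such that
each moduli stack of slope-semistable parabolic sheaves on $X$ is isomorphic to
the stack of \emph{all} slope-semistable sheaves on $X(D,\ur)$ with the
corresponding Chern character. One class serves for all ranks and Chern classes.
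In general it cannot be taken rational, even if the data on $X$ are rational.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a compact K\"ahler manifold, let $D=D_1+\dots+D_s$ be a simple normal
crossing divisor, and fix lengths $\ur=(r_1,\dots,r_s)$ for the flags along its
components. In \cite{Mu}, Mundet i Riera attached to these data a K\"ahler
manifold
$$\Pi:Y=X(D,\ur)\to X$$
with a fibrewise action of a torus $\Gamma$, and described parabolic bundles on
$(X,D)$ in terms of $\Gamma$-equivariant bundles on $Y$. The manifold $Y$ does
not depend on the parabolic weights $\Lambda$, which are to be encoded in a
K\"ahler class. For a rational K\"ahler class $\omega$ on $X$, fixed Chern
classes, and a certain family $\Omega_\epsilon\to\Pi^*\omega$, Theorem 9.3 of
\cite{Mu} gives for small $\epsilon$ the two implications
$$\text{parabolic stable}\Rightarrow\Omega_\epsilon\text{-stable},\qquad
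\Omega_\epsilon\text{-semistable}\Rightarrow\text{parabolic semistable}.$$
These do not suffice to identify moduli spaces. An identification is given in
\cite[Theorem 10.1]{Mu} for curves and flags of length one, with some of the
components of the fixed locus of the torus in a moduli space of bundles. The
general case is left open at the end of that paper.

Here we identify the moduli spaces in general, and we show that the torus can be
forgotten. We define a functor $\Phi$ from parabolic sheaves on $(X,D)$ to
ordinary coherent sheaves on the same manifold $Y$, and prove the following.

\begin{itemize}
\item[(A)] $\Phi$ is exact and fully faithful, also in families, and it preserves
all $\Ext$ groups (Theorem \ref{equiv} and Lemma \ref{props}).
\item[(B)] For every K\"ahler class $\omega$ on $X$ and every system of real
weights $\Lambda$ there is a K\"ahler class $\Omega$ on $Y$ such that, for all
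$E$, the $\Omega$-slope of $\Phi(E)$ is a fixed positive multiple of the
parabolic slope of $E$. Moreover $E$ is stable, semistable or polystable if and
only if $\Phi(E)$ is (Theorems \ref{adapted} and \ref{stab}).
\item[(C)] For any K\"ahler class on $Y$, a semistable sheaf which has the Chern
character of some $\Phi(E)$ lies in the image of $\Phi$ (Theorem \ref{rigid}).
\end{itemize}
Together they give our main result, Theorem \ref{main}: an isomorphism of moduli
stacks
$$\left\{\begin{array}{c}(\omega,\Lambda)\text{-semistable parabolic}\\
\text{sheaves on $(X,D)$ of type }\tau\end{array}\right\}
\ \simeq\
\left\{\begin{array}{c}\Omega\text{-semistable sheaves on }Y\\
\text{with Chern character }\tau\end{array}\right\},$$
under which stable objects correspond, and so do locally free objects. There is
no restriction on the dimension, no genericity or rationality assumption, and
$\Omega$ does not depend on $\tau$. On the right we take the whole stack, not a
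fixed locus or a union of components.

We also answer the question, raised at the end of \cite{Mu}, whether
$\Omega_\epsilon$-stability becomes independent of $\epsilon$ for small
$\epsilon$. It does, for each Chern character coming from parabolic sheaves
(Theorem \ref{adiab}). Finally we show that two natural strengthenings of the
main theorem are false. The class $\Omega$ cannot always be chosen rational when
$\omega$ and $\Lambda$ are, and slope stability cannot be replaced by Gieseker
stability. Both become possible for a given $\tau$ if $X$ is projective and there
are no strictly semistable objects (Corollary \ref{proj}).

\subsection{}
Parabolic bundles were introduced on curves by Mehta and Seshadri \cite{MS}, and
in higher dimension by Maruyama and Yokogawa \cite{MY}. For rational weights,
Biswas \cite{Bi} realised them as equivariant bundles on a Galois cover, and Borne
and Vistoli \cite{Bo,BV} as sheaves on a root stack. The cover or stack on which
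degrees match depends on the weights. For real weights Talpo \cite{Tal} uses the
Kato--Nakayama space, which is not a complex manifold. The idea of trading extra
structure on a bundle for extra dimensions of the base, on which \cite{Mu}
builds, is the dimensional reduction of Garc\'{\i}a--Prada \cite{GP}.

Stability of pullbacks for adiabatic classes has been studied by Sektnan and
Tipler \cite{ST} for submersions, and by Napame and Tipler \cite{NT} for toric
fibrations. In that setting a strictly semistable sheaf may become stable or
unstable. The closest result to (B) that we know is due to Clarke and Tipler
\cite{CT}, who match slopes exactly for toric sheaves under toric GIT quotients,
by means of Minkowski's theorem on polytopes. Our use of the hard Lefschetz
theorem, and Lemma \ref{walls} on walls, follow Greb and Toma \cite{GT}. Irrational
polarisations were found to be unavoidable in wall crossing by Schmitt \cite{Sc}.
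That stability can be tested on invariant subsheaves is known in the toric case,
see Kool \cite{Ko}.

Statement (A) is a relative tilting argument of a familiar kind; compare
\cite{Or,Ku}, the dictionary between orders and stacks in \cite{CI}, and the
embeddings of derived categories of stacks in \cite{BLS}. The main new points
are (B) and (C). A prototype of (C) is the description of stable bundles of
discriminant zero on a ruled surface as twists of pullbacks, compare \cite{Tak}.

\subsection{}
The manifold $Y$ is a tower of conic bundles, and we argue one step at a time.
For (B) we let the class on the base and the shape of the singular fibres vary
with the adiabatic parameter. The implicit function theorem then removes the
whole error term.

For (C) we have to show that the derived direct image of a certain twist of a
semistable sheaf, along one conic bundle of the tower, vanishes. The hypothesis
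on the Chern character says that $R^0$ and $R^1$ have the same rank and degree.
Semistability bounds the slope of $R^0$ from above and, by duality, that of $R^1$
from below. The two bounds differ by the degree of the relative anticanonical
divisor. This divisor is effective, so the rank must be zero whatever the
K\"ahler class is.

\subsection{}
Section \ref{sec:Y} recalls the construction of $Y$; this is all that we use from
\cite{Mu}. Section \ref{sec:equiv} defines $\Phi$ and proves (A).
Section \ref{sec:deg} constructs $\Omega$. Section \ref{sec:stab} treats stability
and proves the main theorem. Section \ref{sec:adiab} is about the adiabatic limit
and rational polarisations, and Section \ref{sec:ex} contains the two
counterexamples.

\subsection{Notations and conventions}\label{conv}
Manifolds are complex and connected, and sheaves are coherent analytic. We put
$n=\dim X$, $k=r_1+\dots+r_s$ and $N=n+k=\dim Y$. A divisor and its cohomology class
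are denoted by the same symbol. For a K\"ahler class $\Omega$ on $Y$ we write
$\deg_\Omega W=c_1(W)\cdot\Omega^{N-1}$ and $\mu_\Omega=\deg_\Omega/\rk$.
\emph{(Semi)stable} means torsion free and slope (semi)stable; see \cite{K} for
the basic properties. In Sections \ref{sec:Y} and \ref{sec:equiv} the manifold $X$
is arbitrary. Afterwards it is compact K\"ahler.

We use two general results. First, sheaves on compact manifolds have an additive
Chern character, which commutes with derived pullback and satisfies the
Grothendieck--Riemann--Roch formula for projective morphisms \cite{Gr}. If the
support of a sheaf has codimension $j$, then $\ch_j$ is the class of its
fundamental cycle. So on a K\"ahler manifold only the zero sheaf has $\ch=0$.
Second, let $p:X'\to X$ be a proper map of manifolds with one-dimensional fibres
and relative canonical bundle $K_p$. Relative duality \cite{RRV} gives
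$Rp_*R\cHom(H,K_p[1])\simeq R\cHom(Rp_*H,\cO_X)$ for any sheaf $H$. In degree $-1$
this is a natural isomorphism
\begin{equation}\label{duality}
p_*\cHom(H,K_p)\simeq(R^1p_*H)^\vee .
\end{equation}

\section{The manifold $X(D,\ur)$}\label{sec:Y}

\subsection{The conic bundle $X_D$}
For a smooth divisor $D\subset X$, let $X_D$ be the blow up of $X\times\PP^1$ along
$D\times\{0\}$, and let $p:X_D\to X$ be the projection. Let $\Delta^+$ be the
exceptional divisor. Let $\Delta^-$, $S^+$, $S^-$ be the strict transforms of
$D\times\PP^1$, $X\times\{0\}$, $X\times\{\infty\}$ respectively.

The map $p$ is flat, and its fibres over $D$ are pairs of lines meeting at a
point. Each of $\Delta^\pm$ is a $\PP^1$-bundle over $D$. The $S^\pm$ are the images
of disjoint sections $\sigma^\pm$ of $p$, and $S^\pm$ meets $\Delta^\pm$ but not
$\Delta^\mp$. We have
\begin{equation}\label{rel}
p^*D=\Delta^++\Delta^-,\qquad S^-\sim S^++\Delta^+,\qquad K_p=\cO(-S^+-S^-),
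\end{equation}
the last because $K_p=\cO(-2S^-+\Delta^+)$.

\begin{lemma}\label{one}
$Rp_*\cO=Rp_*\cO(\Delta^\pm)=\cO_X$ and
$Rp_*\cO(-S^+)=Rp_*\cO(-S^+-\Delta^+)=0$.
\end{lemma}
\begin{proof}
The fibres are conics, so $Rp_*\cO=\cO_X$. The quotient $\cO(\Delta^\pm)/\cO$ has
degree $-1$ on the fibres of $\Delta^\pm\to D$, so its direct images vanish. Since
$S^\pm$ is a section, $Rp_*\cO(-S^\pm)=0$. Now use (\ref{rel}).
\end{proof}

\subsection{The iterated construction}\label{iter}
For $D$ smooth put $Y_0=X$ and $\Delta_0=D$. Define recursively
$Y_j=(Y_{j-1})_{\Delta_{j-1}}$, with exceptional divisor $\Delta_j$, and put
$X(D,r)=Y_r$. If $D$ has normal crossings and smooth irreducible components
$D_1,\dots,D_s$, put
$$Y=X(D,\ur)=X(D_1,r_1)\times_X\dots\times_X X(D_s,r_s).$$
We allow $r_u=0$. We denote by $\Delta_{u,j}$ and $S^\pm_{u,j}$ the pullbacks to $Y$
of the divisors $\Delta^+$ and $S^\pm$ of the $j$-th step of the $u$-th tower, and
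we put $\Delta_{u,0}=\Pi^*D_u$.

Most proofs will be by induction on $k$, in the following way. If $k=0$ then
$Y=X$. Otherwise number the components so that $r_1>0$, and set
$$p:X'=X_{D_1}\to X,\qquad D'_1=\Delta^+,\quad D'_u=p^*D_u\ \ (u>1),\qquad
\ur'=(r_1-1,r_2,\dots,r_s).$$
In local coordinates adapted to $D$ each tower involves only one coordinate of
$X$. Hence $D'$ has normal crossings and smooth irreducible components $D'_u$, and
$$Y=X'(D',\ur').$$
We write $\rho:Y\to X'$ for the projection, so that $\Pi=p\rho$. \emph{Any other
object attached to $(X',D',\ur')$ is marked with a prime.}

It follows that $Y$ is smooth, that $\Pi$ is flat and proper, and that $Y$ is
compact K\"ahler if $X$ is. Over $X\setminus D$ the manifold $Y$ is the product with
$(\PP^1)^k$. The standard action of $\Gamma=(\CC^\times)^k$ on $(\PP^1)^k$ extends to
$Y$, because all the centres which are blown up are invariant.

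\subsection{Divisors and sections}
Put $B_{u,0}=0$ and $B_{u,l}=\Delta_{u,r_u+1-l}$ for $1\le l\le r_u+1$. Put
$C_{u,l}=B_{u,l+1}-B_{u,l}$ for $0\le l\le r_u$, so that
$$\Pi^*D_u=C_{u,0}+\dots+C_{u,r_u}.$$
We have $B_{u,l}=B'_{u,l}$ and $C_{u,l}=C'_{u,l}$ whenever the right hand sides are
defined, and
$$B_{1,r_1}=\rho^*\Delta^+,\qquad C_{1,r_1}=\rho^*\Delta^-.$$
By induction and flatness of $\rho$, the $C_{u,l}$ are nonzero effective invariant
divisors, no two of which have a common component.

Let $I=\prod_u\{0,\dots,r_u\}\subset\ZZ^s$. For $a,b\in I$ define
$$B_a=\sum_uB_{u,a_u},\qquad D_{ab}=\sum_{u\,:\,a_u>b_u}D_u,\qquad
U_a=Y\setminus\bigcup_u\bigcup_{l\ne a_u}C_{u,l}.$$
We have $I'\subset I$. For $a\in I$ we put
$a'=(\min(a_1,r_1-1),a_2,\dots,a_s)\in I'$, and we note that $U_a\subset U'_{a'}$.

\begin{lemma}\label{tower}
(1) $R\Pi_*\cO_Y(B_b-B_a)=\cO_X(-D_{ab})$.

(2) The complement of $\bigcup_aU_a$ has codimension at least two in $Y$, and for
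each $a$ there is a section $\sigma_a:X\to U_a$ of $\Pi$.
\end{lemma}
\begin{proof}
(1) The divisor $B_b-B_a+\Pi^*D_{ab}$ has the form $C_J=\sum_{(u,l)\in J}C_{u,l}$,
where for each $u$ the set $J$ omits at least one pair $(u,l)$. We show by
induction that $R\Pi_*\cO(C_J)=\cO_X$ for all such $J$. If $J$ omits some $(1,l)$
with $l<r_1$, the inductive hypothesis and the projection formula give
$R\rho_*\cO(C_J)=\cO$ or $\cO(\Delta^-)$. Otherwise $J$ omits $(1,r_1)$, and they
give $\cO(\Delta^+)$. In each case Lemma \ref{one} applies.

(2) A point outside all the $U_a$ lies on two of the $C_{u,l}$. For the section
take $\sigma'_{a'}\sigma^+$ if $a_1<r_1$, and $\sigma'_{a'}\sigma^-$ if $a_1=r_1$.
\end{proof}

\section{An equivalence of categories}\label{sec:equiv}

\subsection{Parabolic sheaves}
Let $e_{ab}$, for $a,b\in I$, be the matrix units. Since $D_{ac}\le D_{ab}+D_{bc}$,
$$\cA=\bigoplus_{a,b\in I}\cO_X(-D_{ab})\,e_{ab}$$
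is a sheaf of algebras. A \emph{parabolic sheaf} is a right $\cA$-module $E$ which
is coherent over $\cO_X$. In other words, it consists of sheaves $E_a=Ee_{aa}$ and
compatible maps $E_a(-D_{ab})\to E_b$. These are the coherent parabolic sheaves of
\cite{BV}, with $r_u+1$ steps along $D_u$.

Over $X\setminus D$ all the $E_a$ are identified, and their common rank is $\rk E$.
We call $E$ \emph{torsion free} if all the $E_a$ are. For $s=1$ such an $E$ is a
chain $E_0\subset E_1\subset\dots\subset E_r\subset E_0(D)$. Let $P^a=e_{aa}\cA$. We
call $E$ \emph{locally free} if it is locally a direct sum of modules $P^a$; these
are the locally abelian parabolic bundles of \cite{IS}.

A parabolic bundle in the sense of \cite{Mu} is a vector bundle $V$ with flags of
subbundles $0=V_{u,0}\subset V_{u,1}\subset\dots\subset V_{u,r_u}\subset V|_{D_u}$.
These form a full subcategory of the torsion free parabolic sheaves, by
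$$E_a=\{v\in V(D)\mid v|_{D_u}\in V_{u,a_u}\otimes\cO(D)\text{ for all }u\}.$$
Here $E_0=V$, and $E$ is locally free exactly when $V$ has local frames adapted to
all the flags at once.

\subsection{The functors $\Phi$ and $\Psi$}
The bundle $\cT=\bigoplus_{a\in I}\cO_Y(-B_a)$ is a left $\Pi^*\cA$-module, with
$fe_{ab}$ acting as multiplication by $f$ from $\cO(-B_b)$ to $\cO(-B_a)$. Define
$$\Phi(E)=\Pi^*E\otimes_{\Pi^*\cA}\cT,\qquad
\Psi(W)=\Pi_*\cHom(\cT,W),\quad\text{so that }\Psi(W)_a=\Pi_*\big(W(B_a)\big).$$
Then $\Phi$ is right exact and left adjoint to $\Psi$, and $\Phi(P^a)=\cO(-B_a)$.
By Lemma \ref{tower}, $\Psi(\cT)=\cA$. The divisors $B_a$ are invariant, so
$\Phi(E)$ is naturally $\Gamma$-equivariant. For $s=r_1=1$ and $E$ a bundle,
$\Phi(E)$ is the bundle constructed in \cite[\S4.4]{Mu}.

\begin{lemma}\label{local}
On $U_a$ the natural map $\Pi^*E_a=\Pi^*E_a(-B_a)\to\Phi(E)$ is an isomorphism. In
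particular $L\sigma_a^*\Phi(E)=E_a$.
\end{lemma}
\begin{proof}
Both sides are right exact in $E$, so we may take $E=P^b$. The map is then
$\Pi^*\cO(-D_{ba})\to\cO(-B_b)$. On $U_a$ we have $\Pi^*D_u=C_{u,a_u}$, and this
divisor occurs in $B_b$ if and only if $b_u>a_u$. So $\Pi^*D_{ba}=B_b$ there. The
last claim follows because $\Pi$ is flat.
\end{proof}

We define recursively a full subcategory $\cV$ of the category of sheaves on $Y$.
If $k=0$ it contains all sheaves. If $k>0$, then $W\in\cV$ means that
\begin{equation}\label{defV}
W\in\cV'\qquad\text{and}\qquad Rp_*\big(\Psi'(W)_a(-S^+)\big)=0\quad
\text{for all }a\in I'.
\end{equation}

All these definitions make sense after taking the product with a complex space
$T$, and Lemmas \ref{one} and \ref{tower}(1) remain true, with the same proofs. We
suppress $T$ from the notation.

\begin{theorem}\label{equiv}
Let $T$ be a complex space. Over any open subset of $X\times T$ the following hold.
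\begin{enumerate}
\item $\cV$ contains $\cT$ and is closed under kernels and cokernels.
\item $R^i\Pi_*(W(B_a))=0$ for $W\in\cV$, $a\in I$ and $i>0$.
\item $\Phi$ and $\Psi$ are inverse equivalences between the category of parabolic
sheaves and $\cV$.
\end{enumerate}
In particular $\Phi$ is an exact and fully faithful functor to the category of
all coherent sheaves.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial. Assume the theorem for $(X',D',\ur')$.

Let $\cN$ be the category of sheaves $H$ on $X'$ with $Rp_*(H(-S^+))=0$. Since $p_*$
is left exact and $R^2p_*=0$, the image of a morphism in $\cN$ belongs to $\cN$.
Hence so do its kernel and cokernel. By (\ref{rel}) there are exact sequences
$$0\to\cO(-S^+)\to\cO\to\cO_{S^+}\to0,\qquad
0\to\cO(-S^+)\to\cO(\Delta^+)\to\cO_{S^-}\to0.$$
For $H\in\cN$ they identify $Rp_*H$ and $Rp_*(H(\Delta^+))$ with the derived
restrictions of $H$ to $S^+$ and $S^-$. Derived direct images lie in degrees
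$\ge0$ and derived restrictions in degrees $\le0$. Therefore
\begin{equation}\label{restr}
Rp_*H=H|_{S^+},\qquad Rp_*(H(\Delta^+))=H|_{S^-}\qquad(H\in\cN),
\end{equation}
both concentrated in degree zero.

(1) $\cV$ is closed under kernels and cokernels because $\cV'$ and $\cN$ are, and
$\Psi'$ is exact on $\cV'$. Let $a\in I'$ and $b\in I$. By Lemma \ref{tower} and
$B_{1,r_1}=\rho^*\Delta^+$, the sheaf $\Psi'(\cO(-B_b))_a$ is $\cO$ or
$\cO(-\Delta^+)$ twisted by a line bundle from $X$. It lies in $\cN$ by
Lemma \ref{one}. Locally on $X'$, the bundle $\cO(-B_b)$ is a summand of $\cT'$,
so it lies in $\cV'$. Thus $\cT\in\cV$.

(2) Let $W\in\cV$ and $F=\Psi'(W)$, and write $\bar a=(0,a_2,\dots,a_s)$. By the
inductive hypothesis and (\ref{restr}),
\begin{equation}\label{psi}
R\Pi_*(W(B_a))=\begin{cases}Rp_*F_a=F_a|_{S^+}&\text{if }a_1<r_1,\\
Rp_*(F_{\bar a}(\Delta^+))=F_{\bar a}|_{S^-}&\text{if }a_1=r_1.\end{cases}
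\end{equation}

(3) By (2), $\Psi$ is exact on $\cV$. We claim that $\Psi(W)=0$ implies $W=0$ for
$W\in\cV$. Let $a\in I'$. By (\ref{psi}) the support of $F_{\bar a}$ misses
$S^+\cup S^-$. Every component of a fibre of $p$ meets $S^+\cup S^-$, so this support
is finite over $X\times T$. As $p_*F_{\bar a}=0$, we get $F_{\bar a}=0$. Now $F_a$ is
isomorphic to $F_{\bar a}$ away from $\Delta^+$, so its support lies in
$\Delta^+\setminus S^+$ and is again finite over $X\times T$. Hence $F_a=0$ too, and
$W=\Phi'(F)=0$. It follows that $\Psi$ reflects isomorphisms in $\cV$.

A parabolic sheaf $E$ is locally the cokernel of a map $\cA^i\to\cA^j$. By (1) this
gives $\Phi(E)\in\cV$. Since $\Psi\Phi$ is right exact and $\Psi(\cT)=\cA$, it also
shows that the unit $E\to\Psi\Phi(E)$ is an isomorphism. For $W\in\cV$ the counit
$\Phi\Psi(W)\to W$ therefore becomes an isomorphism after applying $\Psi$, so it is
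one.
\end{proof}

\subsection{Further properties of $\Phi$}

\begin{lemma}\label{props}
Let $E$ and $G$ be parabolic sheaves on $X$.
\begin{enumerate}
\item $\Ext^i_{\cA}(E,G)\simeq\Ext^i_Y(\Phi(E),\Phi(G))$ for all $i$.
\item $E$ is torsion free if and only if $\Phi(E)$ is.
\item $E$ is locally free if and only if $\Phi(E)$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Exactness of $\Phi$, applied to local free resolutions, gives
$L\Phi(E)=\Phi(E)$. By Theorem \ref{equiv}, $R\Psi(\Phi(G))=G$. Now use the
adjunction between $L\Phi$ and $R\Psi$.

(2) Clearly $\Psi$ preserves torsion freeness. Conversely, if $E$ is torsion free
then all the $E_a$ are subsheaves of $E_0(D)$, which locally embeds in some
$\cO_X^j$. So $E$ locally embeds in $(P^0)^j$, and $\Phi(E)$ in $\cO_Y^j$.

(3) One implication is clear. Suppose that $\Phi(E)$ is locally free, and let
$x\in X$. There is a point $y$ over $x$ lying on all the $C_{u,l}$ with $x\in D_u$:
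at each step of the induction choose the node of the fibre, if it has one.

Near $x$, a morphism $P^a\to P^b$ is a section $f$ of $\cO(-D_{ba})$. The induced
map $\cO(-B_a)\to\cO(-B_b)$ vanishes on $\Pi^*D_{ba}+B_a-B_b$, which contains some
$C_{u,l}$ for each $u$ with $a_u\neq b_u$. So it vanishes at $y$ unless $a_u=b_u$ for
all $D_u\ni x$ and $f$ is a unit, in which case $f$ is an isomorphism near $x$.

Choose near $x$ a presentation $Q_1\to Q_0\to E\to0$ by finite sums of modules
$P^a$, with $\rk Q_0$ minimal. No entry of its matrix is an isomorphism near $x$,
since such an entry could be cancelled. Hence $\Phi(Q_1)\to\Phi(Q_0)$ vanishes at
$y$. So $\Phi(Q_0)\to\Phi(E)$ is a surjection of vector bundles of the same rank,
and $Q_0\simeq E$.
\end{proof}

\begin{remark}
No compatibility between the flags on different components is required in
\cite{Mu}. Without one, sheaves on $Y$ which are not locally free have to be
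admitted. For instance, take the coordinate planes in $\CC^3$ and three distinct
constant lines in the trivial bundle of rank two. No frame at the origin is
adapted to all three, so $\Phi(E)$ is not a vector bundle. Our results include
such objects.
\end{remark}

A \emph{family} over $T$ is a (parabolic) sheaf on the product with $T$ which is
flat over $T$.

\begin{lemma}\label{families}
$\Phi$ commutes with base change in $T$. It is an equivalence from families of
parabolic sheaves to families $W$ of sheaves on $Y$ such that $W_t\in\cV$ for all
$t\in T$.
\end{lemma}
\begin{proof}
Being a tensor product, $\Phi$ commutes with base change and with tensoring by a
sheaf on $T$. Flatness of $E$ means that $E\otimes_{\cO_T}J\to E$ is injective for
all locally defined coherent ideals $J\subset\cO_T$. Since $\Phi$ is exact and
faithful, $E$ is flat if and only if $\Phi(E)$ is.

It remains to see that a flat $W$ with all $W_t\in\cV$ lies in $\cV$. By induction
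$W=\Phi'(F)$ with $F$ flat and $F_t=\Psi'(W_t)$. For $H=F_a(-S^+)$ the projection
formula gives $Rp_*H\otimes^L_{\cO_T}\CC_t=Rp_*(H_t)=0$ for all $t$. Nakayama's
lemma, applied first to $R^1p_*H$ and then to $p_*H$, gives $Rp_*H=0$.
\end{proof}

\section{Degrees and K\"ahler classes}\label{sec:deg}

\subsection{Computing the degree}
From now on $X$ is compact K\"ahler. Let $E$ be a parabolic sheaf, and write
$E_{u,l}$ for $E_a$ when $a_u=l$ and the other entries of $a$ are zero. The map
$E_0\to E_{u,l}$ is an isomorphism away from $D_u$. Let $m_{u,l}(E)$ be the
multiplicity of its cokernel along $D_u$ minus that of its kernel, so that
\begin{equation}\label{m}
c_1(E_{u,l})=c_1(E_0)+m_{u,l}(E)D_u.
\end{equation}
For a bundle with flags, $m_{u,l}=\rk V_{u,l}$.

\begin{lemma}\label{c1}
$c_1(\Phi(E))=\Pi^*c_1(E_0)+\sum_{u,l}m_{u,l}(E)\,C_{u,l}$. In particular
$c_1(\Phi(E))$ is determined by the classes $c_1(E_a)$.
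\end{lemma}
\begin{proof}
The natural map $\Pi^*E_0\to\Phi(E)$ is an isomorphism over $X\setminus D$. By
Lemma \ref{local}, near a general point of any component of $C_{u,l}$ it is the
flat pullback of $E_0\to E_{u,l}$, and there $\Pi^*D_u=C_{u,l}$. This gives the
formula. The last claim follows from (\ref{m}), since the class of $D_u$ is not
zero.
\end{proof}

A \emph{system of weights} $\Lambda$ consists of real numbers
$$1=\lambda_{u,0}>\lambda_{u,1}>\dots>\lambda_{u,r_u}>\lambda_{u,r_u+1}=0 .$$
As usual, $\lambda_{u,l}$ is the weight of the graded piece $V_{u,l}/V_{u,l-1}$. We
give $V|_{D_u}/V_{u,r_u}$ weight zero. This loses nothing, as adding a constant to
all the weights along $D_u$ does not affect stability. Put
$w_{u,l}=\lambda_{u,l}-\lambda_{u,l+1}$, so that $w_{u,0},\dots,w_{u,r_u}$ are
arbitrary positive numbers with sum $1$. For a K\"ahler class $\omega$ on $X$ the
parabolic degree is
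\begin{align*}
\pardeg_{\omega,\Lambda}E
&=\Big(c_1(E_0)+\sum_{u}\sum_{l\ge1}\lambda_{u,l}(m_{u,l}-m_{u,l-1})D_u\Big)
\cdot\omega^{n-1}\\
&=\Big(c_1(E_0)+\sum_{u,l}w_{u,l}\,m_{u,l}\,D_u\Big)\cdot\omega^{n-1}.
\end{align*}

\begin{definition}
A K\"ahler class $\Omega$ on $Y$ is \emph{adapted} to $(\omega,\Lambda)$ if, for some
$c>0$,
$$\Pi_*(\Omega^{N-1})=c\,\omega^{n-1}\qquad\text{and}\qquad
C_{u,l}\cdot\Omega^{N-1}=c\,w_{u,l}\,D_u\cdot\omega^{n-1}\quad\text{for all }u,l.$$
\end{definition}

For such a class Lemma \ref{c1} gives
\begin{equation}\label{exact}
\deg_\Omega\Phi(E)=c\,\pardeg_{\omega,\Lambda}E\qquad\text{for all }E.
\end{equation}

\subsection{Existence of adapted classes}

\begin{theorem}\label{adapted}
For every K\"ahler class $\omega$ on $X$ and every system of weights $\Lambda$ there
is an adapted K\"ahler class $\Omega$. If $X$ is projective and
$\omega\in\NS(X)_\RR$, one can take $\Omega\in\NS(Y)_\RR$.
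\end{theorem}
\begin{proof}
If $k=0$ take $\Omega=\omega$. Otherwise put $w=w_{1,r_1}\in(0,1)$. It suffices to
find a K\"ahler class $\omega'$ on $X'$ and $c>0$ with
\begin{equation}\label{step}
p_*(\omega'^{\,n})=c\,\omega^{n-1},\qquad
\Delta^-\cdot\omega'^{\,n}=c\,w\,D_1\cdot\omega^{n-1}.
\end{equation}
Indeed, then $D'_1\cdot\omega'^{\,n}=c(1-w)D_1\cdot\omega^{n-1}$, and
$D'_u\cdot\omega'^{\,n}=c\,D_u\cdot\omega^{n-1}$ for $u>1$. Define $\Lambda'$ by
$w'_{1,l}=w_{1,l}/(1-w)$ and $w'_{u,l}=w_{u,l}$ for $u>1$. By induction there is a
class adapted to $(\omega',\Lambda')$. Since $C_{1,r_1}=\rho^*\Delta^-$, it is adapted
to $(\omega,\Lambda)$.

Let $h_t=tS^-+(1-t)S^+$. This class has degree $1$ on the fibres of $p$, degree $t$
on the fibres of $\Delta^-$ and degree $1-t$ on those of $\Delta^+$. We look for
$\omega'$ in the form
$$\omega'=p^*\eta+\epsilon h_t,\qquad\eta\in H^{1,1}(X,\RR).$$
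For rational $t\in(0,1)$ the class $h_t$ is relatively ample. By convexity there
is $M$ such that $Mp^*\omega+h_t$ is K\"ahler for all real $t$ near $w$. Writing
$\omega'=p^*(\eta-\epsilon M\omega)+\epsilon(Mp^*\omega+h_t)$, we see that $\omega'$ is
K\"ahler for all $(\epsilon,\eta,t)$ near $(0,\omega,w)$ with $\epsilon>0$.

Both $p_*(\omega'^{\,n})$ and $\Delta^-\cdot\omega'^{\,n}$ vanish at $\epsilon=0$. Hence
$$\Theta(\epsilon,\eta,t)=\frac1{n\epsilon}
\big(p_*(\omega'^{\,n}),\ \Delta^-\cdot\omega'^{\,n}\big)\in H^{n-1,n-1}(X,\RR)\oplus\RR$$
is a polynomial map, and
$\Theta(0,\eta,t)=(\eta^{n-1},\ t\,D_1\cdot\eta^{n-1})$.

If $n=1$ then $\Theta$ does not depend on $\epsilon$, and we take $\eta=\omega$, $t=w$.
Let $n\ge2$. The differential of $\Theta$ with respect to $(\eta,t)$ at
$(0,\omega,w)$ is block triangular, with diagonal blocks
$$(n-1)\,\omega^{n-2}:H^{1,1}(X,\RR)\to H^{n-1,n-1}(X,\RR)\qquad\text{and}\qquad
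D_1\cdot\omega^{n-1}>0.$$
It is invertible by the hard Lefschetz theorem. By the implicit function theorem,
for small $\epsilon>0$ there is $(\eta,t)$ near $(\omega,w)$ with
$\Theta(\epsilon,\eta,t)=\Theta(0,\omega,w)$. This is (\ref{step}) with $c=n\epsilon$.

In the projective case replace $H^{1,1}$ and $H^{n-1,n-1}$ by the real spans of
their rational classes. These have the same dimension, by hard Lefschetz for an
ample class, so the argument is unchanged.
\end{proof}

\section{Stability}\label{sec:stab}

A nonzero torsion free parabolic sheaf $E$ is \emph{$(\omega,\Lambda)$-semistable}
if
$$\pardeg_{\omega,\Lambda}G/\rk G\le\pardeg_{\omega,\Lambda}E/\rk E$$
for all parabolic subsheaves $G$ with $0<\rk G<\rk E$. It is \emph{stable} if the
inequalities are strict, and \emph{polystable} if it is a direct sum of stable
objects of one slope. For an arbitrary K\"ahler class $\Omega$ on $Y$ we define
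$\Omega$-(semi, poly)stability of $E$ in the same way, with $\deg_\Omega\Phi(\cdot)$
as the degree. By (\ref{exact}) the two notions agree when $\Omega$ is adapted.

The \emph{type} of $E$ is the class $\tau=\ch\Phi(E)$. By Lemma \ref{local} it
determines $\ch(E_a)=\sigma_a^*\tau$ for all $a$. We denote by
$\sP\subset H^*(Y,\QQ)$ the vector space spanned by the types of all parabolic
sheaves.

\begin{theorem}\label{stab}
Let $\Omega$ be any K\"ahler class on $Y$. A parabolic sheaf $E$ is
$\Omega$-semistable, stable or polystable if and only if the sheaf $\Phi(E)$ is.
\end{theorem}

\begin{theorem}\label{rigid}
Let $\Omega$ be any K\"ahler class on $Y$, and let $W$ be an $\Omega$-semistable
sheaf. If $\ch W\in\sP$, then $W\simeq\Phi(\Psi(W))$. If $W$ is locally free, it is
enough to assume that $\ch W\in\sP+H^{\ge6}(Y,\QQ)$, which is a condition on the
rank, $c_1$ and $c_2$ only.
\end{theorem}

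These are proved in the following subsections. Together with Theorem
\ref{adapted} and Lemmas \ref{props} and \ref{families}, they give at once the main
theorem.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold, $D$ a simple normal crossing divisor,
$\omega$ a K\"ahler class and $\Lambda$ a system of real weights of lengths $\ur$.
There is a K\"ahler class $\Omega$ on $Y=X(D,\ur)$, namely any adapted class, with
the following property. For every $\tau\in\sP$ and every complex space $T$, the
functor $\Phi$ is an equivalence, compatible with base change, between
\begin{enumerate}
\item families over $T$ of $(\omega,\Lambda)$-semistable parabolic sheaves of type
$\tau$, and
\item families over $T$ of $\Omega$-semistable sheaves on $Y$ with Chern character
$\tau$.
\end{enumerate}
Thus the two moduli stacks are isomorphic. Under this isomorphism stable,
polystable and locally free objects correspond.
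\end{theorem}

\subsection{Proof of Theorem \ref{stab}}
By Lemma \ref{props} we may assume that $E$ and $W=\Phi(E)$ are torsion free. Since
$\Phi$ is exact, (semi)stability of $W$ implies that of $E$. The converse follows
from the lemma below. The polystable case then follows because $\cV$ is closed
under direct summands.

\begin{lemma}
For every subsheaf $W_1\subset W$ of rank $q$, with $0<q<\rk W$, there is a
parabolic subsheaf $G\subset E$ of rank $q$ with
$\deg_\Omega\Phi(G)\ge\deg_\Omega W_1$.
\end{lemma}
\begin{proof}
Let $L=\det W_1$. The inclusion gives a nonzero section $\phi$ of
$(\bigwedge^qW)^{\vee\vee}\otimes L^{-1}$, which is decomposable at a general point.
By the formulas for the Picard group of a $\PP^1$-bundle and of a blow up, $\Pic Y$
is generated by $\Pic X$ and the invariant divisors $S^\pm_{u,j}$. So
$L^{-1}=\Pi^*L_0\otimes\cO(Z)$, where $Z$ is a combination of these divisors. In
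particular $L^{-1}$ is $\Gamma$-equivariant.

Let $X^*\subset X\setminus D$ be the locus where $E_0$ is locally free. Over it
$W=\Pi^*E_0$. On $X^*\times(\CC^\times)^k$ the section $\phi$ is a Laurent polynomial
$$\phi=\sum_{\nu\in\ZZ^k}\phi_\nu z^\nu,\qquad
\phi_\nu\in H^0\big(X^*,\textstyle\bigwedge^qE_0\otimes L_0\big),$$
since its poles are bounded by $Z$. Each term is a linear combination of
$\Gamma$-translates of $\phi$, so it extends to a global section on $Y$.

Let $\psi=\phi_\nu z^\nu$ be the nonzero term with lexicographically largest $\nu$.
The coefficient of $z^{2\nu}$ in the quadratic Pl\"ucker relations for $\phi$ shows
that $\phi_\nu$ is decomposable. Hence
$$W_2=\ker\Big(\wedge\psi:W\to\big(\textstyle\bigwedge^{q+1}W\big)^{\vee\vee}
\otimes L^{-1}\Big)$$
is a saturated subsheaf of rank $q$. Outside codimension two it is a subbundle,
and $\psi$ is a nonzero section of $\det W_2\otimes L^{-1}$. So
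$\deg_\Omega W_2\ge\deg_\Omega W_1$.

Over $X^*$ we have $W_2=\Pi^*\ker(\wedge\phi_\nu)$, so $G=\Psi(W_2)\subset E$ has rank
$q$. The quotient $E/G\subset\Psi(W/W_2)$ is torsion free, and hence so is
$W/\Phi(G)=\Phi(E/G)$. Since $\Phi(G)\subset W_2$ and the ranks agree,
$\Phi(G)=W_2$.
\end{proof}

\subsection{Bounding the slope of a direct image}

\begin{lemma}\label{translates}
Let $\alpha:M\to W$ be a morphism of sheaves on $Y$, where $M\neq0$ is torsion free
and $\Gamma$-equivariant, and $W$ is $\Omega$-semistable. Suppose that for some
$x\in X\setminus D$:
\begin{enumerate}
\item $M$ and $W$ are locally free along $Y_x=\Pi^{-1}(x)$;
\item $M|_{Y_x}=Q\otimes\cO_{Y_x}$, with $\Gamma$ acting trivially on the vector space
$Q$;
\item $\alpha$ induces an injection $Q\to H^0(Y_x,W|_{Y_x})$.
\end{enumerate}
Then $\mu_\Omega(M)\le\mu_\Omega(W)$.
\end{lemma}
\begin{proof}
Let $y$ be a point of the dense orbit in $Y_x$. There are
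$\theta_1,\dots,\theta_j\in\Gamma$ such that evaluation at the points $\theta_iy$ is
injective on $Q$. The maps $M\simeq\theta_i^*M\to\theta_i^*W$ combine to a morphism
$M\to\bigoplus_i\theta_i^*W$ which is injective on the fibre at $y$. As $M$ is torsion
free, it is injective. The connected group $\Gamma$ acts trivially on cohomology,
so $\bigoplus_i\theta_i^*W$ is semistable of slope $\mu_\Omega(W)$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
We must show that $W\in\cV$. This is trivial if $k=0$. Let $k>0$. Since
$\cV\subset\cV'$ we have $\sP\subset\sP'$. So by induction $W=\Phi'(F)$, where
$F=\Psi'(W)$ is torsion free. For $a\in I$ and $i=0,1$ put
$$H_a=F_{a'}(-S^+),\qquad G^i_a=R^ip_*H_a.$$
By (\ref{defV}) we have to prove that all the $G^i_a$ vanish.

Since $D'_{a'b'}\le p^*D_{ab}$, the sum $\bigoplus_{a\in I}H_a$ is a $p^*\cA$-module,
with $fe_{ab}$ acting as $fe_{a'b'}$. Thus $G^0$ and $G^1$ are parabolic sheaves on
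$X$, and $G^0$ is torsion free.

\subsubsection{The Chern characters of $G^0$ and $G^1$}
By Lemma \ref{local} for $X'$ and Grothendieck--Riemann--Roch,
$$\ch G^0_a-\ch G^1_a=
p_*\Big((\sigma'_{a'})^*\ch(W)\cdot e^{-S^+}\cdot\td(X')/p^*\td(X)\Big).$$
The same formula holds for any object of $\cV'$ in place of $W$, and for an object
of $\cV$ the left hand side is zero. So the right hand side is a linear function
of $\ch W$ which vanishes on $\sP$. It also maps $H^{\ge6}(Y)$ into $H^{\ge4}(X)$.

Hence $\ch G^0_a=\ch G^1_a$ under the first hypothesis of the theorem. Under either
hypothesis, $G^0_a$ and $G^1_a$ have the same rank $q$ and the same first Chern
class. By Lemma \ref{c1},
\begin{equation}\label{samedeg}
\deg_\Omega\Phi(G^0)=\deg_\Omega\Phi(G^1).
\end{equation}

\subsubsection{The rank $q$ is zero}
Suppose that $q>0$. Put $\widetilde W=W(-\rho^*S^+)$ and $K=\rho^*K_p$. On
$U_a\subset U'_{a'}$, Lemma \ref{local} gives
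$$\widetilde W=\rho^*H_a,\qquad\Phi(G^i)=\rho^*p^*G^i_a.$$
Using (\ref{duality}) we have two evaluation maps on $X'$,
$$p^*G^0_a=p^*p_*H_a\to H_a,\qquad
p^*(G^1_a)^\vee=p^*p_*(H_a^\vee\otimes K_p)\to H_a^\vee\otimes K_p.$$
Pull them back to $U_a$, recalling that flat pullback commutes with duals. By
naturality the maps obtained for different $a$ agree over $X\setminus D$. Their
targets are torsion free, so they glue over $\bigcup_aU_a$. By Lemma \ref{tower}(2)
they extend to morphisms on $Y$ with reflexive targets
$$\Phi(G^0)\to\widetilde W^{\vee\vee},\qquad
\Phi(G^1)^\vee\to\widetilde W^\vee\otimes K.$$

Both targets are semistable, and both sources are torsion free and equivariant.
Let $x\in X\setminus D$ be general. The singular set of $H_0$ has codimension at
least two in $X'$, so $H_0$ is locally free along $p^{-1}(x)$. Moreover the direct
images of $H_0$ and $H_0^\vee\otimes K_p$ are locally free and commute with base
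change at $x$. So on $Y_x$ our two morphisms are the pullbacks of the evaluation
maps of $H_0$ and $H_0^\vee\otimes K_p$ on the line $p^{-1}(x)$. Lemma
\ref{translates} therefore applies to both, and gives
$$\deg_\Omega\Phi(G^0)\le q\,\mu_\Omega(\widetilde W),\qquad
\deg_\Omega\Phi(G^1)^\vee\le q\big(\deg_\Omega K-\mu_\Omega(\widetilde W)\big).$$
The torsion of $\Phi(G^1)$ has nonnegative degree, so
$\deg_\Omega\Phi(G^1)^\vee\ge-\deg_\Omega\Phi(G^1)$. Adding the two inequalities and
using (\ref{samedeg}) and (\ref{rel}), we get
$$0\le q\deg_\Omega K=-q\,\rho^*(S^++S^-)\cdot\Omega^{N-1}<0.$$
This contradiction shows that $q=0$.

\subsubsection{End of the proof}
Being torsion free of rank zero, $G^0_a$ vanishes. Under the first hypothesis we
then have $\ch G^1_a=0$, so $G^1_a=0$.

Under the second hypothesis $F_{a'}=(\sigma'_{a'})^*W$ is locally free, so $H_a$ is
flat over $X$. Then $Rp_*H_a$ is locally represented by a map of free modules in
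degrees $0$ and $1$. This map is injective with torsion cokernel, so the support
of $G^1_a$ is the zero divisor of its determinant. Since $c_1(G^1_a)=0$ and $X$ is
K\"ahler, this divisor is empty. \qed

\section{The adiabatic limit}\label{sec:adiab}

In this section $k>0$, so that $N\ge2$.

\subsection{Walls}
Slope stability on $Y$ depends on a K\"ahler class only through its power
$\gamma=\Omega^{N-1}$, and we also speak of $\gamma$-stability. The next lemma is a
local K\"ahler version of the chamber decomposition of \cite{GT}.

\begin{lemma}\label{walls}
Let $\gamma_0=\Omega^{N-1}$ with $\Omega$ K\"ahler, and let $\tau\in H^*(Y,\QQ)$. There
are a convex open neighbourhood $U$ of $\gamma_0$ in $H^{N-1,N-1}(Y,\RR)$, consisting
of powers of K\"ahler classes, and a finite set $\Xi\subset H^{1,1}(Y,\RR)$, such
that for sheaves with Chern character $\tau$ and for $\gamma\in U$:
\begin{enumerate}
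\item $\gamma$-stability and $\gamma$-semistability depend only on the signs
$(+,0,-)$ of the numbers $\xi\cdot\gamma$, $\xi\in\Xi$;
\item $\gamma_0$-stable implies $\gamma$-stable, and $\gamma$-semistable implies
$\gamma_0$-semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
By hard Lefschetz and the inverse function theorem we can choose $U$ so that its
elements are $\kappa^{N-1}$, with $\kappa$ in a compact set of K\"ahler classes. Let
$W$ be torsion free of rank $R$ with $\ch W=\tau$. To a saturated subsheaf $W_1$ of
rank $R_1$, with $0<R_1<R$, attach the class $\xi=c_1(W_1)/R_1-c_1(W)/R$. These
classes lie in a fixed lattice. If there is no such subsheaf, $W$ is always
stable. Otherwise let $f(\gamma)=\sup_{W_1}\xi\cdot\gamma$.

The function $f$ is finite and convex on $U$, hence continuous. It is locally the
maximum of finitely many of the $\xi$. Indeed, if $|f|\le M$ on a ball of radius
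$2\delta$, and $\xi\cdot\gamma\ge-M-1$ at a point of the concentric ball of radius
$\delta$, then $\delta|\xi|\le2M+1$. In particular $W$ is $\gamma$-stable if and only
if $f(\gamma)<0$, and it is $\gamma$-semistable if and only if $f(\gamma)\le0$.

Suppose that $f(\gamma)=\xi\cdot\gamma=0$ with $\gamma=\kappa^{N-1}\in U$. Then $W_1$ and
$W/W_1$ are semistable. Writing $d=c_1^2/\rk-2\ch_2$, we have
$$d(W)=d(W_1)+d(W/W_1)-\frac{RR_1}{R-R_1}\,\xi^2.$$
The Bogomolov inequality says that $d\cdot\kappa^{N-2}\ge0$ for $\kappa$-semistable
sheaves. It is proved in \cite{BS} for stable reflexive sheaves, and extends by
double duals and Jordan--H\"older filtrations. So $-\xi^2\cdot\kappa^{N-2}$ is bounded
above in terms of $\tau$ and $U$. By the Hodge index theorem $\xi$ lies in a finite
set $\Xi$ which does not depend on $W$.

If two points of $U$ give the same signs on $\Xi$, these signs are constant on the
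segment joining them. Near a zero of $f$ on that segment, $f$ is a maximum of
elements of $\Xi$ which vanish at that point, and hence on the whole segment. So
the zero set of $f$ is open and closed in the segment, and the sign of $f$ is
constant. This proves (1).

For (2), shrink $U$ so that every $\xi\in\Xi$ with $\xi\cdot\gamma_0\ne0$ has constant
sign on $U$. By (1) the sign of $f$ is constant on the half-open segment
$(\gamma_0,\gamma]$. By continuity it is the sign of $f(\gamma_0)$ if
$f(\gamma_0)\neq0$.
\end{proof}

\begin{corollary}\label{proj}
Let $X$ be projective and $\omega\in\NS(X)_\RR$. Let $\tau\in\sP$ have positive rank,
and suppose that every $(\omega,\Lambda)$-semistable parabolic sheaf of type $\tau$
is stable. Then, for some ample line bundle on $Y$, the moduli space of these
parabolic sheaves is isomorphic to the Gieseker moduli space of sheaves on $Y$
with Chern character $\tau$.
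\end{corollary}
\begin{proof}
Take an adapted $\Omega\in\NS(Y)_\RR$ and a rational ample class $H$ close to it. By
Theorem \ref{main} and Lemma \ref{walls}(2), stability and semistability with
respect to $\Omega$ and to $H$ all coincide for Chern character $\tau$. So they
coincide with Gieseker (semi)stability for $H$.
\end{proof}

\subsection{The classes $\Omega_\epsilon$}
The classes used in \cite[\S8.2]{Mu} have the form
$$\Omega_\epsilon=\Pi^*\omega+\sum_{u}\sum_{j=1}^{r_u}\epsilon^{2^{j-1}}h_{u,j},\qquad
h_{u,j}=S^-_{u,j}-\beta_{u,j}\Delta_{u,j},\qquad 0<\beta_{u,j}<1.$$
They tend to a boundary point of the K\"ahler cone, where Lemma \ref{walls} does not
apply. The results of Section \ref{sec:stab} allow us to move the question to an
interior point.

\begin{theorem}\label{adiab}
For every $\tau\in\sP$ there is $\epsilon_0>0$ such that all the K\"ahler classes
$\Omega_\epsilon$ with $0<\epsilon<\epsilon_0$ define the same stable sheaves, and the
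same semistable sheaves, with Chern character $\tau$.
\end{theorem}
\begin{proof}
Let $\sV\subset H^{1,1}(Y,\RR)$ be spanned by $\Pi^*H^{1,1}(X,\RR)$ and the $B_{u,l}$.
By Theorems \ref{stab} and \ref{rigid} and Lemma \ref{c1}, the (semi)stable sheaves
with Chern character $\tau$ depend on a K\"ahler class only through the restriction
of its degree to $\sV$, up to a positive factor.

Expand $\Omega_\epsilon^{N-1}$ in monomials $\Pi^*\omega^{\nu_0}\prod h_{u,j}^{\nu_{u,j}}$.
Forgetting the steps $j\ge i$ of the $u$-th tower is a map with fibres of dimension
$r_u-i+1$, and it sends each $B_{v,l}$ into a divisor. For dimension reasons, a
monomial therefore vanishes on $\sV$ unless $\sum_{j\ge i}\nu_{u,j}\ge r_u-i+1$ for
all $u$ and $i$. The exponents $2^{j-1}$ are strictly increasing. So among the
remaining monomials the lowest power of $\epsilon$ occurs only for
$\Pi^*\omega^{n-1}\prod h_{u,j}$. This monomial defines the linear form $\ell_0$ on
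$\sV$ with
$$\ell_0(\Pi^*\alpha)=\alpha\cdot\omega^{n-1},\qquad
\ell_0(B_{u,l})=\beta_{u,1}\cdots\beta_{u,r_u+1-l}\,D_u\cdot\omega^{n-1}
\quad(1\le l\le r_u).$$
Thus a positive multiple $\ell_\epsilon$ of $\deg_{\Omega_\epsilon}|_{\sV}$ is a
polynomial in $\epsilon$ with constant term $\ell_0$.

Define weights by $1-\lambda_{u,l}=\beta_{u,1}\cdots\beta_{u,r_u+1-l}$, and let $\Omega$
be adapted to $(\omega,\Lambda)$, rescaled so that $c=1$. Then
$\ell_0=\deg_\Omega|_{\sV}$. Choose a linear right inverse $\iota$ of the restriction
map $H^{N-1,N-1}(Y,\RR)\to\sV^*$, and put
$$\gamma_\epsilon=\Omega^{N-1}+\iota(\ell_\epsilon-\ell_0).$$
For small $\epsilon$ this class lies in the set $U$ of Lemma \ref{walls}, and for
Chern character $\tau$ it defines the same (semi)stable sheaves as
$\Omega_\epsilon$. The finitely many polynomials $\xi\cdot\gamma_\epsilon$, $\xi\in\Xi$,
have constant sign for small $\epsilon>0$. We conclude by Lemma \ref{walls}(1).
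\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{Irrational classes are necessary}
Let $X$ be the blow up of $\PP^3$ at a point, with exceptional plane $D$ and
hyperplane class $H$. Thus $H^3=D^3=1$ and $HD=0$. Take $r_1=1$,
$\lambda_{1,1}=1/3$ and $\omega=4H-3D$.

\begin{theorem}
For these data there is no rational K\"ahler class $\Omega$ on $Y=X_D$ such that
$\Phi$ takes all $(\omega,\Lambda)$-semistable parabolic bundles of rank two to
$\Omega$-semistable bundles.
\end{theorem}
\begin{proof}
We have $H\cdot\omega^2=16$ and $D\cdot\omega^2=9$. So the following parabolic bundles
are polystable: $\cO\oplus\cO(9H-16D)$ with $V_{1,1}=0$, and $\cO\oplus\cO(3H-5D)$
with $V_{1,1}=\cO|_D$. Their images are $\cO\oplus p^*\cO(9H-16D)$ and
$\cO(\Delta^-)\oplus p^*\cO(3H-5D)$. If both are $\Omega$-semistable, then
\begin{equation}\label{cond}
\deg_\Omega p^*H=\tfrac{16}9\deg_\Omega p^*D,\qquad
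\deg_\Omega\Delta^-=\tfrac13\deg_\Omega p^*D.
\end{equation}

Write $\Omega=p^*\eta+aS^-+bS^+$. The numbers $a,b$ are the degrees of $\Omega$ on the
components of a singular fibre, so they are positive. The class
$\eta=\Omega|_{S^-}$ is K\"ahler. If $\Omega$ is rational, we may rescale it so that
$\eta=yH-D$, with $a,b,y$ positive rationals. The sections $S^-$ and $S^+$ are
disjoint, with normal bundles $\cO$ and $\cO(-D)$. Hence
$$\Omega^3=p^*\eta^3+3a\,S^-\cdot p^*\eta^2+3\,S^+\cdot p^*\!\int_0^b(\eta-tD)^2\,dt .$$
With $v=1+b>1$, this gives
$$\deg_\Omega p^*H=3(a+b)y^2,\qquad\deg_\Omega\Delta^-=3a,\qquad
\deg_\Omega\Delta^+=v^3-1.$$
So (\ref{cond}) reads $a=(v^3-1)/6$ and
$$\Big(\frac4{3y}\Big)^2=\frac{a+b}{3a}=\frac{v^2+v+7}{3(v^2+v+1)}
=\frac{x+9}{3(x+1)},\qquad\text{where }x=\frac{(2v+1)^2}3>3.$$
Since $3x$ is a square, we obtain a rational point with $x>3$ on the elliptic curve
$$z^2=x(x+1)(x+9).$$

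There is no such point. We use descent by $2$-isogeny \cite[Chapter III]{SiT}: the
number $2^{\mathrm{rank}+2}$ is the product of the orders of the images of the
$x$-coordinate homomorphisms to $\QQ^\times/\QQ^{\times2}$, for this curve and for
$z^2=x^3-20x^2+64x$. The first image lies in $\{\pm1,\pm3\}$. The second lies in
$\{1,2\}$, since $x$ cannot be negative. The class $2$ would give integers with
$g^2=2e^4-20e^2f^2+32f^4$ and $\gcd(e,f)=1$. Modulo $3$ this reads
$g^2\equiv2(e^2+f^2)^2$, which is impossible. So the rank is zero.

The curve has good reduction at $5$, with eight points over $\mathbb F_5$, so it
has at most eight rational points. The point at infinity and the points with
$x\in\{0,-1,-9,3,-3\}$ account for all of them.
\end{proof}

\subsection{Gieseker semistability is not preserved}
Let $X=\PP^1$, let $D$ consist of two points, and take $\ur=(1,1)$ with both weights
equal to $1/2$. Let $V=\cO\oplus\cO(-1)$, with the fibre of $\cO(-1)$ as the flag at
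both points. This parabolic bundle is the sum of two objects of rank one and
parabolic degree zero. It is therefore semistable, also in the sense of \cite{MY}.

By Theorem \ref{equiv}, $\chi(Y,\Phi(E))=\chi(X,E_0)$ for every $E$. So its image is
the sum of two line bundles with Euler characteristics $1$ and $0$. Their Hilbert
polynomials differ for every polarisation of $Y$, and the sum is never Gieseker
semistable.

\end{document}
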